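# A short counting proof of the Fiedler–Stull theorems on universal sets of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler and Stull proved that there is a set of directions of lower box dimension zero along one of which any AD-regular planar set projects with maximal Hausdorff dimension. They proved the same for all sets with equal Hausdorff and packing dimension, using a set of directions of arbitrarily small positive lower box dimension. Their proofs use Kolmogorov complexity. We deduce both theorems from one counting argument, which consists of Markov's inequality and a short induction. No measurability is assumed and no projection theorem is quoted.

## 1. Introduction

Write $p_\theta(x)=x_1\cos\theta+x_2\sin\theta$ for $x\in\mathbb R^2$. We identify $\theta\in[0,1]$ with $(\cos\theta,\sin\theta)\in S^1$. This identification is bi-Lipschitz, so it preserves dimensions. A set $D$ of directions is *universal* for a class of planar sets if, for every $E$ in the class, some $\theta\in D$ satisfies
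$$\dim_H p_\theta E=\min\{\dim_H E,1\}.\tag{1}$$

A closed set $E$ is *AD-regular* if, for some $\alpha$ and $C$,
$$C^{-1}r^\alpha\le \mathcal H^\alpha(E\cap B(x,r))\le Cr^\alpha\qquad(x\in E,\ 0<r<\operatorname{diam}E).$$
An arbitrary set $E$, not necessarily measurable, is *weakly regular* if $\dim_H E=\dim_P E$.

**Theorem 1.** *For each $s\in[0,1]$ there is a compact set $D_s\subset[0,1]$ of lower box dimension exactly $s$, carrying a Borel probability measure $\nu_s$, such that (1) holds for $\nu_s$-almost every $\theta$ in each of the following cases:*

* **(A)** *$s=0$ and $E\subset\mathbb R^2$ is AD-regular;*
* **(B)** *$s>0$ and $E\subset\mathbb R^2$ is weakly regular.*

*In particular, $D_0$ is universal for AD-regular sets, and each $D_s$ with $s>0$ is universal for weakly regular sets.*

These are the two main theorems of Fiedler and Stull [FS, Theorems 2 and 3]. We use their construction of the directions. Their set $\mathcal D_s$ contains $\nu_s$-almost every direction, so we also recover the universality of their particular sets.

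### Previous work

For Lebesgue-almost every $\theta$, equality (1) is due to Marstrand [M] for analytic sets and to Lutz and Stull [LS] for weakly regular sets. Orponen [O1] gave a combinatorial proof of the latter result, which corresponds to $s=1$ in Theorem 1.

To my knowledge, the only previous proof of (A), or of (B) in full, is the one in [FS]. It uses the point-to-set principle, symmetry of information, complexity-lowering oracles, optimal oracles, AD-regular oracles and an effective projection theorem, all from earlier papers. To these it adds an enumeration lemma and estimates on "yellow" and "teal" intervals of precisions. The two theorems are then proved separately.

Orponen and Shmerkin [OS] recently proved that (1) holds almost everywhere with respect to any uniformly perfect measure on directions, provided $E$ is Borel and weakly regular. Cohen, Shmerkin, Wang and Zakharov [CSWZ] extended this to all Borel sets. For Borel sets these results are much stronger than the existence statement in (B). They are also much harder, resting on the Balog–Szemerédi–Gowers theorem and an inverse theorem for convolutions. As stated, they do not cover non-Borel sets, and they do not give (A), because uniformly perfect measures have positive dimension.

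The results of Orponen [O2] and Wu [W] that apply to AD-regular sets concern the box or packing dimension of the projections, rather than the Hausdorff dimension.

### What is new

The contribution is the proof. Both parts of Theorem 1 follow from Proposition 2 below.

The idea is to compare a dyadic square only with the other squares inside its ancestor $m$ generations up. This comparison sees only the first $m$ digits of $\theta$. We delete a square if its projection is close to more than $2^{\beta m}$ of theirs. Markov's inequality shows that little is deleted. Induction then shows that a strip of width $2^{-n}$ meets what remains in $O(2^{\beta n})$ squares of side $2^{-n}$.

All constants are absorbed in the deletion step, so the induction loses nothing. There is therefore no partition of scales to construct and no accumulated error to estimate.

The complete proof occupies Sections 2–5. Section 6, which is not needed for Theorem 1, gives short proofs of [FS, Proposition 4 and Theorem 5], and improves the latter from lower to upper box dimension. We do not treat the results of [FS] on sets with optimal oracles.

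Several ingredients are borrowed.

* The pair count in Step 1 is the discrete form of Kaufman's argument [K].
* The removal of heavy squares in Lemma 3 is an all-scales version of a lemma in [O1].
* The two choices of $m$ in Lemma 4 correspond to the two cases in the proofs of [FS].
* Working one block of scales at a time is in the spirit of [HS]. Discarding points with near collisions is in the spirit of [BGS].

### Conventions

An *$n$-square*, for $n\ge0$, is a half-open dyadic square $Q\subset[0,1)^2$ of side $\ell(Q)=2^{-n}$. A *square* is an $n$-square for some $n$. For $X\subset[0,1)^2$, let $N_n(X)$ be the number of $n$-squares meeting $X$. For $a>0$, put
$$h^a(X)=\inf\Big\{\sum_i\ell(Q_i)^a:\ \text{the squares }Q_i\text{ cover }X\Big\}.$$
This set function is countably subadditive on arbitrary sets.

The proof of Theorem 1 uses only two textbook facts [Ma, Chapter 5]:

* $h^a(X)>0$ if and only if $\mathcal H^a(X)>0$, and likewise for dyadic intervals on the line.
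* If $\dim_P E<b$, then $E$ is a countable union of bounded sets of upper box dimension less than $b$.

Constants implied by $\lesssim$ may depend on the fixed sets, measures and exponents. They never depend on scales, squares, intervals or $\theta$.

## 2. The counting argument

Let $0\le\varepsilon<\alpha$. Call $F\subset[0,1)^2$ *$(\alpha,\varepsilon)$-regular* if $h^{\alpha-\varepsilon}(F)>0$ and
$$N_n(F\cap P)\lesssim 2^{\alpha j+2\varepsilon n}\qquad\text{for all }0\le j\le n\text{ and all }(n-j)\text{-squares }P.\tag{2}$$

Theorem 1 needs only the case $\sigma=1$ of the next proposition.

**Proposition 2.** *Let $F$ be $(\alpha,\varepsilon)$-regular, let $\nu$ be a Borel probability measure on $[0,1]$, and let $\eta>0$ and $\sigma\in(0,1]$. Suppose that for all large $n$ we are given an integer $m=m(n)\in[1,n]$ such that*
$$\nu(I)\lesssim 2^{\eta m}|I|^\sigma\quad\text{for all intervals }I\text{ with }|I|\ge2^{-m},\tag{3}$$
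*and that*
$$\sum_n n\,2^{5\varepsilon n-\eta m(n)}<\infty.\tag{4}$$
*Then $\dim_H p_\theta F\ge\min\{\alpha,\sigma\}-\varepsilon-2\eta$ for $\nu$-almost every $\theta$.*

*Proof.* Put $\beta=\max\{\alpha-\sigma,0\}+2\eta$. Consider only squares that meet $F$, and write $m$ for $m(n)$.

Two $n$-squares $Q,Q'$, possibly equal, are *$\theta$-rivals* if they lie in the same $(n-m)$-square and $\operatorname{dist}(p_\theta Q,p_\theta Q')\le2^{-n}$. An $n$-square is *$\theta$-crowded* if it has more than $2^{\beta m}$ $\theta$-rivals.

**Step 1: crowded squares are rare.** Fix an $n$-square $Q$. Let $Q'\ne Q$ be an $n$-square in the same $(n-m)$-square, and let $v$ be the difference of their centres. Then $2^{j-n}\le|v|<2^{j+1-n}$ for some $0\le j\le m$. By (2), each $j$ arises from $\lesssim2^{\alpha j+2\varepsilon n}$ squares $Q'$.

If $Q$ and $Q'$ are $\theta$-rivals, then $|p_\theta v|\le3\cdot2^{-n}$, so $|\cos(\theta-\arg v)|\le3\cdot2^{-j}$. This confines $\theta\in[0,1]$ to an interval of length $10\cdot2^{-j}$. By (3), that interval has $\nu$-measure $\lesssim2^{\eta m-\sigma j}$. Hence the expected number of $\theta$-rivals of $Q$ is
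$$\lesssim 1+\sum_{j=0}^m2^{\alpha j+2\varepsilon n}\,2^{\eta m-\sigma j}\lesssim n\,2^{(\beta-\eta)m+2\varepsilon n}.$$
By Markov's inequality, $Q$ is $\theta$-crowded with probability $\lesssim n2^{2\varepsilon n-\eta m}$. Also $N_n(F)\lesssim2^{(\alpha+2\varepsilon)n}$, by (2) with $j=n$. Therefore
$$\int\sum_{Q\ \theta\text{-crowded}}\ell(Q)^{\alpha-\varepsilon}\,d\nu(\theta)\lesssim\sum_n n\,2^{5\varepsilon n-\eta m(n)}<\infty.$$

So the sum under the integral is finite for $\nu$-almost every $\theta$. Fix such a $\theta$. Choose $n_0$ so large that $m(n)$ is defined for $n>n_0$, and the $\theta$-crowded $n$-squares with $n>n_0$ contribute less than $h^{\alpha-\varepsilon}(F)$ to the sum. Delete these squares from $F$. By subadditivity, the remaining set $G$ satisfies $h^{\alpha-\varepsilon}(G)>0$.

**Step 2: strips meet $G$ in few squares.** We claim that
$$N_n(G\cap p_\theta^{-1}J)\le4^{n_0}2^{\beta n}\qquad\text{for every interval }J\text{ with }|J|\le2^{-n}.\tag{5}$$
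This is trivial for $n\le n_0$. Let $n>n_0$ and put $X=G\cap p_\theta^{-1}J$. Inside a given $(n-m)$-square, the $n$-squares meeting $X$ are all $\theta$-rivals of one another. None is $\theta$-crowded, since each meets $G$. So there are at most $2^{\beta m}$ of them, and
$$N_n(X)\le2^{\beta m}N_{n-m}(X).$$
Since $|J|\le 2^{-(n-m)}$, induction on $n$ gives (5).

**Step 3: conclusion.** Cover $p_\theta G$ by any dyadic intervals $J_i$ of length at most $1$. Then (5) gives
$$0<h^{\alpha-\varepsilon}(G)\le4^{n_0}\sum_i|J_i|^{\alpha-\varepsilon-\beta}.$$
Hence $\dim_H p_\theta F\ge\dim_H p_\theta G\ge\alpha-\varepsilon-\beta=\min\{\alpha,\sigma\}-\varepsilon-2\eta$. ∎

## 3. Finding a regular piece

Translating or dilating $E$ changes neither its dimensions nor those of its projections.

**Lemma 3.** *Let $E\subset\mathbb R^2$ with $\alpha=\dim_HE>0$. After a translation and a dilation, $E$ contains an $(\alpha,\varepsilon)$-regular set in each of these cases:*

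* (i) *$E$ is AD-regular and $\varepsilon=0$;*
* (ii) *$E$ is weakly regular and $0<\varepsilon<\alpha$.*

*Proof.* (i) The exponent of AD-regularity is necessarily $\alpha$. Arrange that $\operatorname{diam}E>3$ and that $F=E\cap[0,1)^2$ has $\mathcal H^\alpha(F)>0$.

Let $P$ be an $(n-j)$-square containing a point $x\in F$. Choose a point of $F$ in each $n$-square meeting $F\cap P$. The discs of radius $2^{-n}$ about these points overlap at most $9$ times and lie in $B(x,3\cdot2^{j-n})$. Comparing their $\mathcal H^\alpha|_E$-measures gives
$$N_n(F\cap P)\,2^{-\alpha n}\lesssim2^{\alpha(j-n)},$$
which is (2).

(ii) Put $a=\alpha-\varepsilon$ and $b=\alpha+\varepsilon$. Write $E$ as a countable union of sets of upper box dimension less than $b$, each contained in a translate of $[0,1)^2$. One of them, say $K$, has $\mathcal H^a(K)>0$. Translate so that $K\subset[0,1)^2$.

For a square $P$, let $w(P)$ be the sum of $\ell(Q)^b$ over all squares $Q\subset P$, of all sizes, that meet $K$. The total weight
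$$W=w([0,1)^2)=\sum_nN_n(K)2^{-bn}$$
is finite. Put $\lambda=2W/h^a(K)$, and call $P$ *heavy* if $w(P)>\lambda\ell(P)^a$. The maximal heavy squares are disjoint, so they satisfy $\sum\ell(P)^a\le W/\lambda=h^a(K)/2$. Deleting them from $K$ leaves a set $F$ with $h^a(F)>0$.

An $(n-j)$-square $P$ that meets $F$ is not heavy. Hence
$$N_n(F\cap P)\le2^{bn}w(P)\le\lambda2^{bn-a(n-j)}\le\lambda2^{\alpha j+2\varepsilon n},$$
which is (2). ∎

## 4. The directions

Declare each position $i\ge1$ either *free* or *frozen*. Let $\nu$ be the law of $\sum_{i\text{ free}}\omega_i2^{-i}$, where the $\omega_i\in\{0,1\}$ are independent fair bits. Let $D\subset[0,1]$ be the compact set of all such sums. Let $f(n)$ and $z(n)=n-f(n)$ count the free and frozen positions in $[1,n]$.

The sum over $i\le n$ takes $2^{f(n)}$ equally likely values, all multiples of $2^{-n}$. The rest of the sum lies in $[0,2^{-n}]$. So the $2^{-n}$-covering number of $D$ is comparable to $2^{f(n)}$, and
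$$\nu(I)\le3\cdot2^{-f(n)}\qquad\text{whenever }|I|\le2^{-n}.\tag{6}$$
An interval $I$ with $|I|\ge2^{-m}$ is covered by at most $2^{m+1}|I|$ intervals of length $2^{-m}$. Thus
$$\nu(I)\le6\cdot2^{z(m)}|I|\qquad\text{whenever }|I|\ge2^{-m}.\tag{7}$$

Following [FS], let $r_1=2$ and $r_{k+1}=2^{2^{r_k}}$, and put
$$R_k=\lfloor r_k/s\rfloor\ \text{ if }s>0,\qquad R_k=kr_k\ \text{ if }s=0.$$
Define $D_s$ and $\nu_s$ by freezing exactly the positions in $\bigcup_k(r_k,R_k]$. Note that $R_k$ is increasing, $R_{k-1}/r_k\to0$, and $r_k\ge2^k$.

**Lemma 4.** *The lower box dimension of $D_s$ is $s$. Given $\eta\in(0,1)$, for all large $n$ there is an integer $m\in[1,n]$ with $z(m)\le\eta m$ and*
$$m\ge\eta sn\ \text{ if }s>0,\qquad m\ge\eta n/\log_2n\ \text{ if }s=0.$$

*Proof.* Given a large $n$, let $k$ satisfy $r_k\le n<r_{k+1}$.

The lower box dimension equals $\liminf f(n)/n$. It is at most $s$, because $f(R_k)/R_k\le r_k/R_k\to s$. Since $r_k\ge sR_k$, the block $(r_k,R_k]$ has at most $(1-s)n$ positions in $[1,n]$. So $z(n)\le R_{k-1}+(1-s)n$, and the dimension is at least $s$.

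If $n\ge R_k/\eta$, take $m=n$. Then $z(m)\le R_k\le\eta m$.

Otherwise take $m=r_k$. Then $z(m)\le R_{k-1}\le\eta m$, since $k$ is large. Moreover $m/n>\eta r_k/R_k$. The last quantity is at least $\eta s$ if $s>0$, and equals $\eta/k\ge\eta/\log_2n$ if $s=0$. ∎

## 5. Proof of Theorem 1

Put $\alpha=\dim_HE$. The inequality "$\le$" in (1) always holds, so we may assume $\alpha>0$.

Fix $\eta\in(0,1)$ and take $m(n)$ from Lemma 4. By (7), the measure $\nu_s$ satisfies (3) with $\sigma=1$. We now choose $\varepsilon$ so that (4) holds.

* In case (A), take $\varepsilon=0$. The terms of (4) are at most $n2^{-\eta^2n/\log_2n}$, so the series converges.
* In case (B), take $0<\varepsilon<\min\{\alpha,\eta^2s/5\}$. The terms of (4) are at most $n2^{(5\varepsilon-\eta^2s)n}$, so the series converges.

In both cases $\varepsilon<\eta$. Lemma 3 and Proposition 2 give
$$\dim_Hp_\theta E\ge\min\{\alpha,1\}-3\eta\qquad\text{for }\nu_s\text{-almost every }\theta.$$
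Let $\eta\to0$ along a sequence. ∎

## 6. Two complements

### 6.1. Bounding the packing dimension

The following is the refinement given in [FS, Proposition 4].

**Corollary 5.** *Let $0<\sigma<1$. For sets with $\dim_HE\le\sigma$, Theorem 1 holds with $D_s$ replaced by a compact set of lower box dimension $\sigma s$ and packing dimension $\sigma$.*

*Proof.* Choose $T\subset\mathbb N$ with $|T\cap[1,j]|=\lfloor\sigma j\rfloor$ for all $j$. In the construction of $D_s$, also freeze every position outside $T$. Denote the new objects by $\tilde D$, $\tilde\nu$ and $\tilde f$, and keep $f$, $z$ and $m(n)$ as before.

For $j\le m$ we have $\tilde f(j)\ge\lfloor\sigma j\rfloor-z(m)\ge\sigma j-1-\eta m$. By (6), $\tilde\nu$ satisfies (3) with exponent $\sigma$. Since $\min\{\alpha,\sigma\}=\alpha$, the argument of Section 5 gives (1) for $\tilde\nu$-almost every $\theta$.

The originally free positions in $[1,n]$ form $O(\log n)$ runs of consecutive integers. Hence $\tilde f(n)=\sigma f(n)+O(\log n)$. Since $\liminf f(n)/n=s$ and $f(r_k)/r_k\to1$, the lower and upper box dimensions of $\tilde D$ are $\sigma s$ and $\sigma$.

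Finally, $\tilde D$ is covered by finitely many translates of any nonempty relatively open subset. So every such subset has upper box dimension $\sigma$. A compact set with this property has packing dimension $\sigma$ [F, Chapter 3]. ∎

### 6.2. Half the dimension, for all analytic sets

Fiedler and Stull call $D$ *Bourgain universal* for analytic sets if every analytic $E\subset\mathbb R^2$ satisfies $\dim_Hp_\theta E\ge\frac12\dim_HE$ for some $\theta\in D$. They show that such a set can have lower box dimension zero [FS, Theorem 5]. The folklore argument that two transversal projections cannot both be small gives more.

**Proposition 6.** *Let $\nu$ be a Borel probability measure on $[0,1]$ with $\nu(I)\lesssim n^{-4}$ whenever $|I|\le2^{-n}$ and $n\ge1$. Then every analytic $E\subset\mathbb R^2$ satisfies $\dim_Hp_\theta E\ge\frac12\dim_HE$ for $\nu$-almost every $\theta$.*

By (6) and Lemma 4, this applies to $\nu_0$. It also applies when the free positions are $1,4,9,16,\dots$, so that $f(n)=\lfloor\sqrt n\rfloor$. Thus
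$$\Big\{\sum_{k\ge1}\omega_k2^{-k^2}:\ \omega_k\in\{0,1\}\Big\}$$
is a Bourgain universal set of *upper* box dimension zero.

*Proof.* Let $0<2u<a<\dim_HE$, and put $c=(a-2u)/(2a)$. By Frostman's lemma for analytic sets [BP, Appendix B], some compact $K\subset E$ carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^a$.

Let $H_{n,\theta}$ be the union of those strips $p_\theta^{-1}J$, with $J$ dyadic of length $2^{-n}$, whose $\mu$-measure exceeds $2^{-un}$. There are at most $2^{un}$ such strips.

If $|\theta-\theta'|\ge2^{-cn}$, a strip for $\theta$ meets a strip for $\theta'$ in a set of diameter $\lesssim2^{-(1-c)n}$. Hence
$$\mu(H_{n,\theta}\cap H_{n,\theta'})\lesssim2^{2un-a(1-c)n}=2^{-acn}.$$
The remaining pairs $(\theta,\theta')$ have $(\nu\times\nu)$-measure $\lesssim n^{-4}$. By Fubini's theorem and the Cauchy–Schwarz inequality,
$$\Big(\int\mu(H_{n,\theta})\,d\nu(\theta)\Big)^2\le\iint\mu(H_{n,\theta}\cap H_{n,\theta'})\,d\nu(\theta)\,d\nu(\theta')\lesssim n^{-4}.$$

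So $\sum_n\mu(H_{n,\theta})<\infty$ for $\nu$-almost every $\theta$. For such a $\theta$ and large $n_0$, the set $G=K\setminus\bigcup_{n>n_0}H_{n,\theta}$ has $\mu(G)>0$. It satisfies $\mu(G\cap p_\theta^{-1}J)\le|J|^u$ for every dyadic $J$ with $|J|<2^{-n_0}$.

Any cover of $p_\theta E$ by such intervals therefore has $\sum|J|^u\ge\mu(G)$, and so $\dim_Hp_\theta E\ge u$. Let $u\to\frac12\dim_HE$ along a sequence. ∎

## References

[BGS] K. Barański, Y. Gutman, A. Śpiewak, *Regularity of almost-surely injective projections in Euclidean spaces*, arXiv:2301.11918.

[BP] C. J. Bishop, Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

[CSWZ] A. Cohen, P. Shmerkin, H. Wang, D. Zakharov, *Spread-out Furstenberg sets II: general configurations and fractal restricted projections*, arXiv:2610.13682.

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, 2014.

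[FS] J. B. Fiedler, D. M. Stull, *Universal sets for projections*, arXiv:2411.16001.

[HS] M. Hochman, P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012), 1001–1059.

[K] R. Kaufman, *On Hausdorff dimension of projections*, Mathematika 15 (1968), 153–155.

[LS] N. Lutz, D. M. Stull, *Projection theorems using effective dimension*, Inform. and Comput. 297 (2024), 105137.

[M] J. M. Marstrand, *Some fundamental geometrical properties of plane sets of fractional dimensions*, Proc. London Math. Soc. (3) 4 (1954), 257–302.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O1] T. Orponen, *Combinatorial proofs of two theorems of Lutz and Stull*, Math. Proc. Cambridge Philos. Soc. 171 (2021), 503–514.

[O2] T. Orponen, *On the projections of Ahlfors regular sets in the plane*, arXiv:2410.06872.

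[OS] T. Orponen, P. Shmerkin, *Spread-out Furstenberg sets I: the sticky case*, arXiv:2610.13677.

[W] M. Wu, *Projection theorems with countably many exceptions and applications to the exact overlaps conjecture*, arXiv:2503.21923.
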